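# Free Higher Commutative Monoids in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the constructive theory of finite multisets from sets to higher types. Let $M(A)$ be the type of finite families of elements of a type $A$. For every numeral $n$, we define a type of symmetric monoidal $n$-groupoids and show that Homotopy Type Theory, with no further axioms, proves $\|M(A)\|_n$ to be the free one on $A$. This follows from two results that hold in every model, including the syntactic one. First, $M(A)$ is the free symmetric monoidal $\infty$-groupoid on $A$ when arities range over internal finite types. Second, on an $n$-type, operations of arity at most $n+3$ and their coherences determine such a structure. We show that, for the usual external arities, the truncation hypothesis cannot be dropped. Finally, we strengthen the commutation relation for multisets to an equivalence of types, and prove that this equivalence characterises $M(A)$ without any coherence axioms.

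## 1 Introduction

In Homotopy Type Theory (HoTT) [20], an equation is a piece of data. An algebraic structure on a type that is not a set must therefore come with identifications between its equations, identifications between those, and so on.

Commutativity is a case in which this tower matters from the start: the free commutative monoid on a point is $\mathbb N$ among sets, but it contains every symmetric group among groupoids. This paper studies free commutative monoids beyond the level of sets.

### 1.1 Finite multisets on higher types

Choudhury and Fiore [8] construct the free commutative monoid on a set in several ways and prove its universal property with respect to sets. They also describe equality of multisets by a commutation relation, which is a logical equivalence of propositions.

For an arbitrary type $A$, they record the folklore candidate

$$M(A):\equiv\sum_{X:\mathcal U_{\rm Fin}}(X\to A),\qquad \mathcal U_{\rm Fin}:\equiv\sum_{X:\mathcal U}\sum_{k:\mathbb N}\|X=\mathrm{Fin}(k)\|_{-1},$$

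and leave open how to prove in HoTT that it is the free symmetric monoidal $\infty$-groupoid on $A$. Progress in type theory has been confined to 1-groupoids (see Section 5).

The statement is classical for spaces, but it does not transfer. A model of HoTT need not have infinite limits or colimits, and its finite types need not have standard cardinalities. In fact, we shall see that the classical statement is false in some models.

### 1.2 Contributions

Our main result, Theorem 3.9, is that for each numeral $n\ge0$, HoTT proves

$$\mathrm{Hom}_n(\|M(A)\|_n,N)\simeq(A\to|N|)$$

for all types $A$ and all symmetric monoidal $n$-groupoids $N$. The universal property of [8] is the case $n=0$.

- In Section 2, we define unbiased commutative monoids, whose arities are internal finite types. We show that $M(A)$ is the free one on $A$ in every model, with no truncation of either $A$ or the target.

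- In Section 3, we give a type of symmetric monoidal $n$-groupoids and prove that each has a unique unbiased extension. This yields the main result. We then construct a model in which the universal property fails for an untruncated target with external arities.

- In Section 4, we prove an untruncated commutation relation for all types, and its converse. These are single theorems of HoTT.

The main result is a theorem scheme: $n$ is a numeral, not a variable of type $\mathbb N$. We do not construct a single type of symmetric monoidal $\infty$-groupoids (see Section 5.4). Full proofs are in the appendices.

### 1.3 Type theory

We use the type theory and notation of [20], and suppress universe levels. Neither choice nor excluded middle is assumed in the type theory.

To handle coherence, we use the following facts, due to Kapulkin [14] and to Apol and Petrowitsch [3, Theorems 6.4 and 6.5]. Inverting the equivalences in a model of HoTT gives a locally cartesian closed $\infty$-category $\mathcal E$ with finite limits and colimits. Types in context $\Gamma$ present the slice $\mathcal E_\Gamma$, and the type formers compute the corresponding $\infty$-categorical constructions. By univalence, $\mathrm{Map}(\Gamma,\mathcal U)$ is the space of $\mathcal U$-small objects of $\mathcal E_\Gamma$.

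Every morphism of $\mathcal E$ is represented by a term $f$, and is invertible exactly when $\mathrm{isEquiv}(f)$ has a term. Thus an equivalence established in the syntactic model is a theorem of HoTT.

We fix an arbitrary model $\mathcal E$. Each slice is again a model, and $\Gamma^*$ denotes base change. We write $\mathcal S$ for the $\infty$-category of spaces and $y$ for the Yoneda embedding. Restriction along a functor $f$ is $f^*$, with left and right Kan extensions $f_!$ and $f_*$.

Finally, $\mathbb F$ is a skeleton of the external category of finite sets and partial maps, and $\mathbb F_{\le m}$ is its full subcategory on sets of size at most $m$.

## 2 The free unbiased commutative monoid

### 2.1 Internal arities

A *finite family* over $\Gamma$ is a map $X\to\Gamma$ classified by $\mathcal U_{\rm Fin}$. A *partial map* $X\rightharpoonup Y$ of finite families is a fibrewise map $X\to Y+1$. Its domain is a decidable subfamily of $X$, hence finite. Finite families and partial maps form a category that varies contravariantly with $\Gamma$.

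**Definition 2.1 (Arities).** Let $\mathcal D\to\mathcal E^{\rm op}$ be the associated cocartesian fibration. Its objects are pairs $(\Gamma,X)$. A morphism $(\Gamma,X)\to(\Delta,Y)$ consists of $u:\Delta\to\Gamma$ and $\varphi:u^*X\rightharpoonup Y$. It is

1. *inert* if $\varphi$ is a bijection from its domain onto $Y$; and
2. *active* if $u$ is invertible and $\varphi$ is total.

Let $j:\mathcal D^{\rm in}\to\mathcal D$ be the inclusion of the inert morphisms. Constant families give functors

$$s:\mathcal E^{\rm op}\to\mathcal D^{\rm in},\ \ \Gamma\mapsto(\Gamma,1),\qquad\qquad i:\mathcal E^{\rm op}\times\mathbb F\to\mathcal D,\ \ (\Gamma,S)\mapsto(\Gamma,S).$$

Since finite types have decidable equality, each finite family $p:X\to\Gamma$ gives an inert morphism $\sigma_X:(\Gamma,X)\to(X,1)$. Its components are $p$ and the partial map $p^*X\rightharpoonup1$ defined exactly on the diagonal.

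**Lemma 2.2.** *The functor $s$ has a left adjoint $t$, with $t(\Gamma,X)=X$, unit $\sigma$, and invertible counit.*

**Definition 2.3 (Unbiased commutative monoid).** An *unbiased commutative monoid* is a functor $N:\mathcal D\to\mathcal S$ such that:

1. the presheaf $\Gamma\mapsto N(\Gamma,1)$ is represented by a type $|N|$, the *carrier*; and
2. each $N(\sigma_X):N(\Gamma,X)\to\mathrm{Map}(X,|N|)$ is an equivalence.

Homomorphisms are natural transformations.

**Example 2.4.** For the universal family $X$ over $\mathcal U_{\rm Fin}$, the active map $X\to1$ gives a multiplication $(X:\mathcal U_{\rm Fin})\to(X\to|N|)\to|N|$. Functoriality supplies associativity over dependent sums and all its higher coherences. This is the notion of $E_\infty$-monoid described informally by Ljungström and Wärn [15].

### 2.2 Finite-family construction

Let $\eta:A\to M(A)$ send an element to the singleton family on it. We obtain the monoid structure on $M(A)$ and its universal property together, from the Kan extension

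$$\mathbf M(A):\equiv j_!\,t^*\,yA.$$

**Theorem 2.5.** *For every type $A$, the functor $\mathbf M(A)$ is an unbiased commutative monoid with carrier $M(A)$ and multiplication given by disjoint union. It is stable under base change. For every unbiased commutative monoid $N$, composition with $\eta$ is an equivalence*

$$\mathrm{Map}(\mathbf M(A),N)\simeq\mathrm{Map}(A,|N|).$$

## 3 Symmetric monoidal $n$-groupoids

Definition 2.3 involves infinitely much data. We now turn to Segal's definition [18], which on $n$-types can be written as a type, and compare the two.

### 3.1 Finite presentation

**Definition 3.1 (Commutative monoid).** A *commutative monoid* in an $\infty$-category $\mathcal C$ with finite products is a functor $N:\mathbb F\to\mathcal C$ satisfying the Segal condition: the projections $S\rightharpoonup1$ induce an equivalence $N(S)\simeq N(1)^S$ for every $S$. Its carrier is $|N|:\equiv N(1)$. A *symmetric monoidal $n$-groupoid* is a commutative monoid in $\mathcal E$ whose carrier is an $n$-type.

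For $n=0$, these are the ordinary commutative monoids. We regard commutative monoids in $\mathcal E$ as functors $\mathcal E^{\rm op}\times\mathbb F\to\mathcal S$. If $N$ is unbiased, then $i^*N$ is a commutative monoid with the same carrier. We write $M(A)$ also for $i^*\mathbf M(A)$.

Call a functor $P:\mathbb F\to\mathcal C$ *reduced* if $P(\emptyset)$ is terminal. As $\emptyset$ is initial in $\mathbb F$, a reduced functor has a canonical point. The next lemma drives both inductions in this section.

**Lemma 3.2 (Splitting).** *Let $N$ be a commutative monoid in $\mathcal C$, and let $P,Q:\mathbb F\to\mathcal C$ be reduced. Restriction along $P\to P\times Q\leftarrow Q$ is an equivalence*

$$\mathrm{Map}(P\times Q,N)\simeq\mathrm{Map}(P,N)\times\mathrm{Map}(Q,N).$$

**Lemma 3.3.** *A commutative monoid in $\mathcal S$ with $n$-truncated carrier is the right Kan extension of its restriction to $\mathbb F_{\le n+2}$.*

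To reason by induction inside the type theory, we need natural transformations to form a type.

**Definition 3.4 (Admissibility).** A commutative monoid $N$ in $\mathcal E$ is *admissible* if, for every $\Gamma$ and $P:\mathbb F\to\mathcal E_\Gamma$, the presheaf $\Delta\mapsto\mathrm{Map}(\Delta^*P,\Delta^*N)$ on $\mathcal E_\Gamma$ is representable. We write $[P,N]$ for the representing type.

**Proposition 3.5.** *Symmetric monoidal $n$-groupoids are admissible. If $\mathcal E$ has countable products, every commutative monoid in $\mathcal E$ is admissible.*

We use the following theorem of Barkan [4]. If $\mathcal C$ is complete and has $n$-truncated mapping spaces, restriction identifies commutative monoids in $\mathcal C$ with functors $\mathbb F_{\le n+3}\to\mathcal C$ satisfying the Segal condition.

**Proposition 3.6.** *For each numeral $n\ge0$, there is a closed type $\mathrm{CMon}_n$ such that, naturally in $\Gamma$, the space $\mathrm{Map}(\Gamma,\mathrm{CMon}_n)$ is that of small symmetric monoidal $n$-groupoids in $\mathcal E_\Gamma$. There is also a family of types $\mathrm{Hom}_n(N,N')$ representing their homomorphisms.*

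### 3.2 Unbiasing

An element of $\mathrm{CMon}_n$ only specifies operations of arity at most $n+3$. We show that it determines operations indexed by all finite types, coherently.

**Theorem 3.7 (Unbiasing).** *If $N$ is an admissible commutative monoid, then $i_*N$ is an unbiased commutative monoid and the counit $i^*i_*N\to N$ is an equivalence.*

The proof is an internal induction on the arity, with Lemma 3.2 as the successor step.

**Corollary 3.8.** *The functor $i^*$ is an equivalence from unbiased commutative monoids whose carrier is an $n$-type to symmetric monoidal $n$-groupoids.*

### 3.3 Universal property

Truncation preserves finite products, so applying it levelwise makes $\|M(A)\|_n$ a symmetric monoidal $n$-groupoid.

**Theorem 3.9 (Universal property).** *For every type $A$ and admissible commutative monoid $N$, composition with $\eta$ is an equivalence $\mathrm{Map}(M(A),N)\simeq\mathrm{Map}(A,|N|)$. In particular, for each numeral $n\ge0$, HoTT proves*

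$$(A:\mathcal U)\,(N:\mathrm{CMon}_n)\to\mathrm{isEquiv}\Big((-)\circ\eta:\mathrm{Hom}_n(\|M(A)\|_n,N)\to(A\to|N|)\Big).$$

If $n\ge1$ and $A$ is an $n$-type, then so is $M(A)$, and the truncation may be omitted. If $n=0$ and $A$ is a set, the theorem identifies $\|M(A)\|_0$ with each construction in [8].

### 3.4 The untruncated case

One might try to avoid truncation by postulating all the cells of a commutative monoid, one at a time. This does not work.

Call a finite simplicial subset $K$ of the nerve of $\mathbb F$ a *stage* if it contains the total map $2\to1$ and, with each vertex $S$, all projections $S\rightharpoonup1$. Let $\mathrm{Alg}_K$ be the type of $K$-shaped diagrams in $\mathcal U$ satisfying the Segal condition at each vertex; it is constructed in the proof of Proposition 3.6. Each $N:\mathrm{Alg}_K$ has a carrier $|N|$ and a binary product.

**Theorem 3.10.**

1. *For no stage $K$ does HoTT prove that every $N:\mathrm{Alg}_K$ admits a map $\mu:M(|N|)\to|N|$ that sends each two-element family $(x,x')$ to $x\cdot x'$.*
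2. *There is a model of HoTT with a commutative monoid $N$ for which the identity of $|N|$ does not extend to a homomorphism $M(|N|)\to N$.*

Hence admissibility cannot be removed from Theorem 3.9, and internal arities are essential in Theorem 2.5.

## 4 Path space of finite multisets

This section takes place entirely within HoTT, for an arbitrary type $A$.

### 4.1 Commutation relation

For $m:M(A)$, write $X_m$ for its index type. Let $\mathsf{nil}$ be the empty family, and let $a::(X,f):\equiv(1+X,[a,f])$. The following lemma expresses that bags are their own derivative [13].

**Lemma 4.1.** *The map $\pi:A\times M(A)\to\sum_{m:M(A)}X_m$ given by $\pi(a,m):\equiv(a::m,\mathsf{inl}\,\star)$ is an equivalence.*

**Theorem 4.2 (Commutation relation).** *For $a,b:A$ and $as,bs:M(A)$, there is an equivalence*

$$\big((a=b)\times(as=bs)\big)+\sum_{cs}(as=b::cs)\times(a::cs=bs)\ \simeq\ (a::as=b::bs)\tag{$*$}$$

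*which on the first summand is the action of $::$ on paths.*

For a set $A$, propositionally truncating both sides recovers the commutation relation of [8]. The untruncated form counts each permutation exactly once.

**Example 4.3.** For $A=1$ and $as,bs$ of size $k$, taking cardinalities in $(*)$ gives $k!+k\cdot k!=(k+1)!$.

### 4.2 Recognition principle

Conversely, the commutation relation determines $M(A)$. The hypotheses below contain no symmetry or hexagon law, and no truncation of $L$.

**Theorem 4.4.** *Let $L$ be a type with $\mathsf{nil}:L$ and $::\ :A\times L\to L$. There is an equivalence $L\simeq M(A)$ preserving these operations if and only if:*

1. *no $a::as$ equals $\mathsf{nil}$, and $\mathsf{nil}=\mathsf{nil}$ is contractible;*
2. *a family of propositions on $L$ that holds at $\mathsf{nil}$ and is closed under $::$ holds everywhere; and*
3. *$L$ has equivalences $(*)$ which on the first summand are the action of $::$ on paths.*

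## 5 Discussion

We have extended the universal property of finite multisets to every finite truncation level, and to all types for unbiased structures. We have also shown that their path space alone characterises them.

### 5.1 Groupoidification

Piceghello [17] constructs free symmetric monoidal groupoids as 1-truncated higher inductive types. Choudhury, Karwowski and Sabry [9] identify the one-generator case with $\mathcal U_{\rm Fin}$. Carlier [6] formalises in Lean, outside HoTT, the coherence theorem for a set of generators and the unbiasing of symmetric monoidal categories.

These works use the pentagon-and-hexagon definition and presentations of symmetric groups, whereas we use Segal's definition. We know of no earlier proof in HoTT of the universal property for any $n\ge2$.

### 5.2 Higher algebra

For spaces, Theorem 3.9 is classical [16]. Its formulation for Segal's functors is the special Barratt–Priddy–Quillen theorem of Boavida de Brito and Moerdijk [5]. Computing free algebras by Kan extension along inert maps is the method of Chu and Haugseng [10].

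Internal arities come from parametrised higher algebra [11]. In particular, Carmeli, Kapon and Nissan [7] describe free monoids with such arities inside a Grothendieck $\infty$-topos. Theorem 2.5 adapts these ideas to models without infinite colimits. The new phenomenon there is the gap between internal and external arities, which Theorems 3.7 and 3.10 address.

Lemma 3.3 belongs to Barkan's theory of arity approximation [4]; we include a short direct proof.

### 5.3 Bags and linear logic

Harington and Mimram [12] use $M$ as an exponential on the wild category of spans of types. Joram and Veltri [13] show that the bag container is a fixed point of differentiation. Theorem 4.2 is a direct consequence of that fact. The converse, Theorem 4.4, appears to be new.

### 5.4 Infinite coherence

Stating the untruncated universal property as one sentence requires a type of $E_\infty$-monoids. Defining such a type is an instance of the problem of infinite objects [15], whose basic case, semisimplicial types, remains open [1]. Results for each external $n$ are the usual substitute, as in two-level type theory [2]. When the required countable limits do exist, Proposition 3.5 and Theorem 3.9 give the untruncated result.

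### 5.5 Formalisation

None of our proofs has been checked in a proof assistant. Those of Section 4 could be transcribed directly, while Section 3 requires a separate development for each $n$.

## References

1. T. Altenkirch. Any colour you like, as long as it's UIP: Semi-simplicial types from weakenings and thinnings. arXiv:2610.29585.
2. D. Annenkov, P. Capriotti, N. Kraus, C. Sattler. Two-level type theory and applications. *Math. Struct. Comput. Sci.* 33, 2023.
3. D. Apol, M. Petrowitsch. Elementary ∞-toposes from type theory. arXiv:2512.18891.
4. S. Barkan. Arity approximation of ∞-operads. arXiv:2207.07200.
5. P. Boavida de Brito, I. Moerdijk. Dendroidal spaces, Γ-spaces and the special Barratt–Priddy–Quillen theorem. *J. Reine Angew. Math.* 760, 2020.
6. R. Carlier. Unbiasing symmetric monoidal categories in Lean. arXiv:2603.00896.
7. S. Carmeli, G. Kapon, N. Nissan. Six functor formalisms via internal higher algebra. arXiv:2609.37520.
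8. V. Choudhury, M. Fiore. Free commutative monoids in homotopy type theory. *ENTICS* 1 (MFPS 2022), 2023.
9. V. Choudhury, J. Karwowski, A. Sabry. Symmetries in reversible programming. *Proc. ACM Program. Lang.* 6 (POPL), 2022.
10. H. Chu, R. Haugseng. Homotopy-coherent algebra via Segal conditions. *Adv. Math.* 385, 2021.
11. B. Cnossen, T. Lenz, S. Linskens. Parametrized (higher) semiadditivity and the universality of spans. Preprint, 2024.
12. E. Harington, S. Mimram. Polynomials in homotopy type theory as a Kleisli category. *ENTICS* 4 (MFPS 2024), 2024.
13. P. Joram, N. Veltri. Derivatives for containers in univalent foundations. arXiv:2512.17484.
14. K. Kapulkin. Locally cartesian closed quasi-categories from type theory. *J. Topol.* 10, 2017.
15. A. Ljungström, D. Wärn. The Steenrod squares via unordered joins. arXiv:2504.08664.
16. J. Lurie. *Higher Algebra*. 2017.
17. S. Piceghello. *Coherence for Monoidal and Symmetric Monoidal Groupoids in Homotopy Type Theory*. PhD thesis, University of Bergen, 2021.
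18. G. Segal. Categories and cohomology theories. *Topology* 13, 1974.
19. M. Shulman. All (∞,1)-toposes have strict univalent universes. arXiv:1904.07004.
20. The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics*. 2013.

## A Supplementary material for Section 2

We repeatedly use that an adjunction $L\dashv R$ induces an adjunction $R^*\dashv L^*$ of restriction functors.

**Proof of Lemma 2.2.** An inert morphism $(\Gamma,X)\to(\Delta,1)$ consists of $u:\Delta\to\Gamma$ and a singleton subfamily of $u^*X$, that is, a section of $u^*X$. Such pairs are the maps $\Delta\to X$, and the correspondence is given by composition with $\sigma_X$. The counit is invertible because the total type of the family $1$ over $\Gamma$ is $\Gamma$. ∎

**Proof of Theorem 2.5.** Fix $d=(\Delta,Y)$. Then $\mathbf M(A)(d)$ is the colimit of $(\Gamma,X)\mapsto\mathrm{Map}(X,A)$ over the comma category $\mathcal J=\mathcal D^{\rm in}\times_{\mathcal D}\mathcal D_{/d}$. Let $\mathcal A\subseteq\mathcal J$ be the full subcategory on the active arrows.

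Every $(u,\varphi):(\Gamma,X)\to d$ factors as

$$(\Gamma,X)\longrightarrow(\Delta,\operatorname{dom}\varphi)\longrightarrow d,$$

an inert morphism followed by an active one. Let $(\mathrm{id},c):(\Delta,Z)\to d$ be active. A morphism in $\mathcal J$ from $(u,\varphi)$ to $(\mathrm{id},c)$ is an inert $\psi:u^*X\rightharpoonup Z$ with $c\psi=\varphi$. Since $c$ is total, $\psi$ and $\varphi$ have the same domain. So $\psi$ is precisely a bijection $\operatorname{dom}\varphi\cong Z$ over $Y$.

It follows that $\mathcal A\subseteq\mathcal J$ has a left adjoint, hence is cofinal, and that $\mathcal A$ is the groupoid of finite families $Z$ over $\Delta$ with a map to $Y$. Finite types are closed under dependent sums, and maps between them have finite fibres. So $\mathcal A$ is also the groupoid of finite families over the total type $Y$. By univalence,

$$\mathbf M(A)(\Delta,Y)\simeq\operatorname*{colim}_{Z\in\mathcal A}\mathrm{Map}(Z,A)\simeq\mathrm{Map}(Y,M(A)).$$

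A morphism $(u,\varphi)$ out of $d$ acts by composing and taking the active part. Explicitly, it pulls $Z$ back along $u$, discards the points over which $\varphi$ is undefined, and pushes the rest forward along $\varphi$.

In particular, an inert morphism acts by restriction along the map of total types given by $t$. Hence the tautological family over $M(A)$ represents $\mathbf M(A)(-,1)$, and $\sigma_Y$ acts as an equivalence. Active morphisms act by disjoint union, and the unit of $j_!\dashv j^*$ at $(\Gamma,1)$ is $\eta$. The groupoid $\mathcal A$ and the diagram on it are unchanged on passing to a slice, which gives stability under base change.

Finally, Lemma 2.2 gives $s^*\dashv t^*$. For an unbiased $N$, Definition 2.3 says that the unit $j^*N\to t^*s^*j^*N=t^*y|N|$ is an equivalence. Therefore

$$\mathrm{Map}(\mathbf M(A),N)\simeq\mathrm{Map}(t^*yA,t^*y|N|)\simeq\mathrm{Map}(s^*t^*yA,y|N|)\simeq\mathrm{Map}(A,|N|).$$

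The composite restricts along the unit and evaluates at the objects $(\Gamma,1)$, so it is composition with $\eta$. ∎

## B Supplementary material for Section 3

For an external finite set $X$, or a finite family $X$ over $\Gamma$, let $h^X$ be the functor $S\mapsto(X\to S+1)$ on $\mathbb F$. It is reduced, and $h^{X+Y}\simeq h^X\times h^Y$.

**Proof of Lemma 3.2.** Put $(P\boxtimes Q)(S,T)=P(S)\times Q(T)$, and let $\delta:\mathbb F\to\mathbb F^2$ be the diagonal. Disjoint union is the coproduct in $\mathbb F$, so $+\dashv\delta$. Together with the Segal condition, this gives

$$\mathrm{Map}(P\times Q,N)\simeq\mathrm{Map}(P\boxtimes Q,+^*N)\simeq\mathrm{Map}(P\boxtimes Q,\mathrm{pr}_1^*N)\times\mathrm{Map}(P\boxtimes Q,\mathrm{pr}_2^*N).$$

Since $\emptyset$ is terminal, $\mathrm{pr}_1\dashv(-,\emptyset)$. So the first factor is $\mathrm{Map}(P\times Q(\emptyset),N)\simeq\mathrm{Map}(P,N)$. A transformation $f$ is sent to

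$$P(S)\times Q(\emptyset)\to P(S)\times Q(S)\xrightarrow{f}N(S),$$

which is the stated restriction. The second factor is symmetric. ∎

**Proof of Lemma 3.3.** Let $N$ be the monoid. Let $\partial h^X\subseteq h^X$ consist of the partial maps that are not total injections. This is a subfunctor, and it is reduced when $X$ is non-empty. Consider

$$r_X:\mathrm{Map}(h^X,N)\to\mathrm{Map}(\partial h^X,N).$$

We claim that, for non-empty $X$, the map $r_X$ is $(n+1-\#X)$-truncated, where any level $\le-2$ means an equivalence. For $X=1$, it is $N(1)\to N(\emptyset)\simeq*$, which is $n$-truncated.

Let $X=Y+\{\star\}$ with $Y$ non-empty, and put

$$V=(\partial h^Y\times h^1)\cup(h^Y\times*)\subseteq\partial h^X.$$

This union is a pushout over $\partial h^Y\times*$. Applying Lemma 3.2 to its terms and to $h^X=h^Y\times h^1$ shows that $\mathrm{Map}(h^X,N)\to\mathrm{Map}(V,N)$ is an equivalence.

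An element of $\partial h^X$ outside $V$ is total, is injective on $Y$, and identifies $\star$ with exactly one element of $Y$. So $\partial h^X$ is obtained from $V$ by attaching $\#Y$ copies of $h^Y$ along $\partial h^Y$. Hence $\mathrm{Map}(\partial h^X,N)\to\mathrm{Map}(V,N)$ is a pullback of a power of $r_Y$. Up to equivalence, $r_X$ is a section of this map. A section of a $k$-truncated map is $(k-1)$-truncated, which proves the claim.

In particular, $r_X$ is an equivalence when $\#X>n+2$. Let $R$ be the right Kan extension of $N|_{\mathbb F_{\le n+2}}$. It has the same property, since for such $X$ the functors $\partial h^X$ and $h^X$ agree on $\mathbb F_{\le n+2}$.

We show by induction on $\#X$ that $N\to R$ induces equivalences on maps out of $\partial h^X$ and out of $h^X$. A partial map from $X$ factors, uniquely up to unique isomorphism, as a partial surjection $X\rightharpoonup Y$ followed by a total injection. Thus $\partial h^X$ is built from the empty functor by attaching one cell $\partial h^Y\subseteq h^Y$ for each isomorphism class of partial surjections with $\#Y<\#X$, in order of increasing $\#Y$. The induction hypothesis therefore gives the assertion for $\partial h^X$.

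For $h^X$, the assertion holds by the definition of $R$ when $\#X\le n+2$. Otherwise it follows from the assertion for $\partial h^X$ by the previous paragraph. By the Yoneda lemma, $N\simeq R$. ∎

In the next two proofs we use a standard fact.

> **(Sk)** If $\mathcal C$ has $n$-truncated mapping spaces, then $\mathrm{Fun}(K,\mathcal C)\to\mathrm{Fun}(\mathrm{sk}_{n+2}K,\mathcal C)$ is an equivalence for every simplicial set $K$.

Indeed, extending a diagram over a $k$-simplex amounts to contracting a $(k-2)$-sphere in a mapping space. For $k\ge n+3$, the space of choices is contractible. The same applies to $\mathrm{Fun}([1],\mathcal C)$.

**Proof of Proposition 3.5.** For a simplicial subset $K$ of the nerve of $\mathbb F$, let

$$T_K(\Delta)=\mathrm{Map}_{\mathrm{Fun}(K,\mathcal E_\Delta)}(\Delta^*P,\Delta^*N).$$

Over a simplex, this presheaf is a finite limit of presheaves represented by function types $P(S)\to N(S')$. If $K$ is finite, then $T_K$ is a finite limit of those attached to simplices, and so is representable.

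The nerve of $\mathbb F$ is an increasing union of countably many finite subsets. If $\mathcal E$ has countable products, its slices have sequential limits, and so $T_{\mathbb F}$ is representable.

Now suppose that $|N|$ is an $n$-type. We may replace $P$ by $\|P\|_n$. Apply Lemma 3.3 to $\mathrm{Map}(\Theta,N(-))$ for every $\Theta$. This shows that $N$ is a pointwise right Kan extension in each slice, so $T_{\mathbb F}\simeq T_{\mathbb F_{\le n+2}}$. By (Sk), we may further restrict to the $(n+2)$-skeleton, which is finite. ∎

**Proof of Proposition 3.6.** For a simplicial set $K$, consider the presheaf that sends $\Gamma$ to the space of $K$-diagrams of small objects of $\mathcal E_\Gamma$. For a $k$-simplex, univalence and local cartesian closure show that it is represented by the type of chains $B_0\to\dots\to B_k$ in $\mathcal U$.

For finite $K$, the presheaf is a finite limit of these. It is therefore represented by a closed type, formed from them by dependent sums and identity types. Finitely many Segal or truncation conditions are propositions, and cut out a subtype. This constructs $\mathrm{Alg}_K$.

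Define $\mathrm{CMon}_n$ in this way for $K=\mathrm{sk}_{n+2}\mathbb F_{\le n+3}$, requiring every vertex to be an $n$-type. By (Sk), it represents Segal functors on $\mathbb F_{\le n+3}$ with values in small $n$-types.

Apply Barkan's theorem to the $n$-truncated presheaves on $\mathcal E_\Gamma$. It identifies Segal functors on $\mathbb F_{\le n+3}$ with those on $\mathbb F$. A Segal functor has small representable values exactly when its carrier is small and representable, so $\mathrm{CMon}_n$ is as required.

Finally, put $\mathrm{Hom}_n(N,N'):\equiv[N,N']$, using Proposition 3.5 in the context $N,N':\mathrm{CMon}_n$. ∎

**Proof of Theorem 3.7.** A morphism $(\Gamma,X)\to(\Delta,S)$ consists of $u:\Delta\to\Gamma$ and a map $u^*X\to S+1$. This is the same as a map $\Delta\to\sum_\Gamma h^X(S)$, naturally in $\Delta$ and $S$. The formula for right Kan extension gives

$$(i_*N)(\Gamma,X)\simeq\mathrm{Map}_{\mathrm{Fun}(\mathbb F,\mathcal E)}\Big(\sum\nolimits_\Gamma h^X,N\Big)\simeq\mathrm{Map}_{\mathrm{Fun}(\mathbb F,\mathcal E_\Gamma)}(h^X,\Gamma^*N).$$

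For an external set $S$, the object $h^S(T)$ is the coproduct of $\mathbb F(S,T)$ copies of the terminal object. By the Yoneda lemma, evaluation at the identity identifies the space above with $\mathrm{Map}(\Gamma,N(S))$. This evaluation is the counit, which is thus an equivalence. In particular, condition 1 of Definition 2.3 holds, with carrier $|N|$.

For $x:X$, let $e_x:h^1\to h^X$ send a value to the partial map that has this value at $x$ and is undefined elsewhere. Then $(i_*N)(\sigma_X)$ is restriction along the maps $e_x$. This is natural in $\Gamma$, so by admissibility it is the action on sections of a term

$$X:\mathcal U_{\rm Fin}\ \vdash\ \varepsilon_X:[h^X,N]\to(X\to|N|).$$

It remains to prove the proposition $E(X):\equiv\mathrm{isEquiv}(\varepsilon_X)$ for all $X:\mathcal U_{\rm Fin}$.

We have $E(\emptyset)$, since $[h^\emptyset,N]\simeq N(\emptyset)$ is contractible. In the context $Y:\mathcal U_{\rm Fin}$, apply Lemma 3.2 to $h^{Y+1}\simeq h^Y\times h^1$ in every slice. This gives

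$$[h^{Y+1},N]\simeq[h^Y,N]\times[h^1,N]\simeq[h^Y,N]\times|N|.$$

For $x:Y$, the map $e_x$ factors through the inclusion of $h^Y$. For the new point, it is the inclusion of $h^1$. So the equivalence identifies $\varepsilon_{Y+1}$ with $\varepsilon_Y\times\mathrm{id}$, and we obtain a term of $(Y:\mathcal U_{\rm Fin})\to E(Y)\to E(Y+1)$.

Induction on $k:\mathbb N$, inside the type theory, now gives $E(\mathrm{Fin}(k))$. Since $E$ is a family of propositions, eliminating the truncation in $\mathcal U_{\rm Fin}$ gives $E(X)$ for every $X$. ∎

**Proof of Corollary 3.8.** By Proposition 3.5 and Theorem 3.7, the adjunction $i^*\dashv i_*$ restricts to the stated subcategories and has invertible counit. By a triangle identity, the unit $N\to i_*i^*N$ is an equivalence on carriers. Both sides are unbiased, so condition 2 of Definition 2.3 makes it an equivalence at every $(\Gamma,X)$. ∎

**Proof of Theorem 3.9.** By Theorems 3.7 and 2.5,

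$$\mathrm{Map}(i^*\mathbf M(A),N)\simeq\mathrm{Map}(\mathbf M(A),i_*N)\simeq\mathrm{Map}(A,|N|),$$

and the composite is composition with $\eta$.

For the second assertion, work in the syntactic model, in the context $\Gamma=(A:\mathcal U,\ N:\mathrm{CMon}_n)$. For each $\Delta\to\Gamma$, the monoid $\Delta^*N$ is admissible by Proposition 3.5. Both $M(A)$ and truncation are stable under base change. So the first assertion, applied in $\mathcal E_\Delta$, shows that

$$\mathrm{Hom}_n(\|M(A)\|_n,N)\to(A\to|N|)$$

induces an equivalence on $\Delta$-points. By the Yoneda lemma it is invertible in $\mathcal E_\Gamma$, which provides the required term. ∎

**Proof of Theorem 3.10.** (1) We give a counterexample in the model of HoTT in spaces [19]. Choose $k\ge\max(2,\dim K)$, and let $\mathbb E_k^\otimes\to\mathbb F$ be the little $k$-cubes operad [16].

The space of lifts of a partial map $\varphi$ is a product of configuration spaces of points in $\mathbb R^k$. It is therefore $(k-2)$-connected, and it is contractible if $\varphi$ is inert. The obstruction to extending a lift over a $d$-simplex is a $(d-2)$-sphere in such a space. Hence $K\to\mathbb F$ lifts to $\mathbb E_k^\otimes$, and inert edges lift to inert edges. So every $\mathbb E_k$-algebra in spaces gives a point of $\mathrm{Alg}_K$ with the same binary product, up to homotopy.

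Take the free $\mathbb E_k$-algebra $N=\coprod_r\mathrm{Conf}_r(\mathbb R^k)\times_{\Sigma_r}B^r$ on $B=S^k$. Put

$$D=(B\times B)_{h\Sigma_2},\qquad N_2=S^{k-1}\times_{\Sigma_2}(B\times B).$$

Here $N_2$ is the component $r=2$ of $N$, and $S^{k-1}\subseteq S^\infty$ gives a map $\iota:N_2\to D$. Suppose that $\mu$ exists. Restricting it to two-element families in $B$ gives $g:D\to N_2$, compatible up to homotopy with the maps from $B\times B$.

Use cohomology with coefficients in $\mathbb Z/2$, and let $w$ be the generator of $H^1(B\Sigma_2)$. The homotopy orbits of $B\wedge B$, with the base-point section collapsed, form the Thom space of $k(1\oplus\mathrm{sign})$. Let $p\in H^{2k}(D)$ be the pullback of its Thom class. Then $p$ restricts to the generator of $H^{2k}(B\times B)$, and $\mathrm{Sq}^kp=w^kp$.

By the standard calculation for the quadratic construction, $H^*(D)$ is the direct sum of the free $(\mathbb Z/2)[w]$-module on $1$ and $p$, and one transfer class in degree $k$.

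Let $v=\iota^*p$. On $N_2$, the class $w$ is pulled back from $\mathbb{RP}^{k-1}$, so $\mathrm{Sq}^kv=w^kv=0$. On the other hand, $g^*v$ restricts to the generator on $B\times B$. Hence $g^*v=p+cw^{2k}$ for some $c\in\mathbb Z/2$, and

$$0=\mathrm{Sq}^kg^*v=w^kp+c\,\mathrm{Sq}^kw^{2k}.$$

The last term is a multiple of $w^{3k}$, which is linearly independent of $w^kp$. This is a contradiction.

(2) Exhaust the nerve of $\mathbb F$ by stages $K_0\subseteq K_1\subseteq\cdots$. Extend HoTT by constants $c_m:\mathrm{Alg}_{K_m}$ and by paths from the restriction of $c_{m+1}$ to $c_m$. Let $\mathcal E$ be the syntactic model of this extension.

The constants give a point of $\lim_m\mathrm{Map}(K_m,\mathcal E)\simeq\mathrm{Map}(\mathbb F,\mathcal E)$, which is a commutative monoid $N$. A homomorphism extending the identity of $|N|$ would give terms for a map $\mu$ and an equation as in (1).

These terms mention only $c_0,\dots,c_m$ and the paths between them, for some $m$. By contracting singletons, the context of these constants is equivalent to $\mathrm{Alg}_{K_m}$. Abstracting over them contradicts (1). ∎

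## C Supplementary material for Section 4

**Proof of Lemma 4.1.** Send $((X,f),x)$ to the pair of $f(x)$ and the restriction of $f$ to $X\setminus\{x\}$. By decidable equality, $X\setminus\{x\}$ is finite, and $1+(X\setminus\{x\})\simeq X$ by an equivalence that sends $\mathsf{inl}\,\star$ to $x$ and preserves labels. Also $(1+X)\setminus\{\mathsf{inl}\,\star\}\simeq X$, preserving labels. By univalence, both composites are homotopic to identities. ∎

**Proof of Theorem 4.2.** By contractibility of singletons,

$$(a::as=b::bs)\simeq\sum_{x:1+X_{bs}}\big(\pi(a,as)=(b::bs,x)\big).$$

The summand at $\mathsf{inl}\,\star$ is $\pi(a,as)=\pi(b,bs)$. By Lemma 4.1, this is equivalent to $(a=b)\times(as=bs)$, and the resulting map is the action of $::$ on paths.

For the other summands, Lemma 4.1 gives $X_{bs}\simeq\sum_{c,cs}(c::cs=bs)$. If $x$ corresponds to $(c,cs,q)$, then path induction on $q$ and transposition of the first two indices give $(b::bs,\mathsf{inr}\,x)=\pi(c,b::cs)$. So these summands together form

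$$\sum_{c,cs}(c::cs=bs)\times(a=c)\times(as=b::cs).$$

Contracting $c$ with the path $a=c$ gives the second summand of $(*)$. ∎

**Proof of Theorem 4.4.** The type $M(A)$ satisfies condition 1 because the empty family is uniquely identified with itself and has no indices. It satisfies condition 2 by induction on cardinality, and condition 3 by Theorem 4.2. The conditions transport along equivalences that preserve the operations.

Conversely, assume the three conditions. Define

$$\mathrm{Pos}(xs):\equiv\sum_{a:A}\sum_{as:L}(a::as=xs),$$

with its projection $\ell$ to $A$. Put $\mathsf{top}:\equiv(b,bs,\mathsf{refl}):\mathrm{Pos}(b::bs)$. Summing $(*)$ over $a$ and $as$, and contracting singletons, gives an equivalence over $A$

$$1+\mathrm{Pos}(bs)\simeq\mathrm{Pos}(b::bs).$$

By condition 3, it sends $\mathsf{inl}\,\star$ to $\mathsf{top}$.

The type $\mathrm{Pos}(\mathsf{nil})$ is empty, so by condition 2 every $\mathrm{Pos}(xs)$ is finite. Define $\phi:L\to M(A)$ by $\phi(xs):\equiv(\mathrm{Pos}(xs),\ell)$. Then $\phi(\mathsf{nil})=\mathsf{nil}$, and the equivalence above yields a path

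$$\pi(b,\phi(bs))=(\phi(b::bs),\mathsf{top}).$$

Its first component shows that $\phi$ preserves $::$, and so gives a commuting square

$$\begin{array}{ccc}A\times L&\xrightarrow{\ \mathrm{id}\times\phi\ }&A\times M(A)\\ \downarrow&&\downarrow\\ L&\xrightarrow{\quad\phi\quad}&M(A)\end{array}$$

whose vertical maps are $::$.

This square is a pullback. Indeed, Lemma 4.1 identifies the pullback of the right-hand map along $\phi$ with $\sum_{xs}\mathrm{Pos}(xs)$. By the displayed path, the comparison map is $(b,bs)\mapsto(b::bs,\mathsf{top})$. This is the canonical equivalence between the domain of a map and the sum of its fibres. Consequently,

$$\mathrm{fib}_\phi(a::m)\simeq\mathrm{fib}_{\mathrm{id}\times\phi}(a,m)\simeq\mathrm{fib}_\phi(m).$$

The type $\phi(xs)=\mathsf{nil}$ is equivalent to the proposition that $\mathrm{Pos}(xs)$ is empty. By conditions 1 and 2, this holds exactly when $\|xs=\mathsf{nil}\|_{-1}$. Hence $\mathrm{fib}_\phi(\mathsf{nil})$ is the connected component of $\mathsf{nil}$ in $L$, which is contractible by condition 1.

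Contractibility is a proposition, so induction on $M(A)$ shows that every fibre of $\phi$ is contractible. Thus $\phi$ is an equivalence. ∎
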